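\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\w}{\omega}
\newcommand{\1}{{\bf 1}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
\begin{Large}
A short proof of the $C_2$-cofiniteness of\\
$2$-cyclic permutation orbifold models
\end{Large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip5mm
\begin{center}
{\bf Abstract}
\end{center}
\begin{small}
This article gives a short proof of Abe's theorem that $(V\otimes V)^{S_2}$ is
$C_2$-cofinite whenever $V$ is a $C_2$-cofinite simple vertex operator algebra of
CFT type. The proof uses a degree bound for one four-point function, one Virasoro
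commutator and the Leibniz rule. It needs neither simplicity nor the CFT type
condition. The same argument recovers the $C_2$-cofiniteness of $V_L^+$ for
positive definite even lattices $L$ of any rank.
\end{small}

\section{Introduction}
Abe proved that the $2$-cyclic permutation orbifold model of a $C_2$-cofinite
simple vertex operator algebra of CFT type is again $C_2$-cofinite
(\cite{Abe13}), after first treating the minimal Virasoro vertex operator algebras
(\cite{Abe11}). We give a short proof of this theorem which is valid for
\emph{every} $C_2$-cofinite vertex operator algebra. As an example of the method,
we also treat the $\Z_2$-orbifold models of lattice vertex operator algebras.

The model in question is the subalgebra $T^2(V)^{S_2}$ of $T^2(V)=V\otimes V$
fixed by the exchange of the two factors. Abe reduces its $C_2$-cofiniteness to
the vanishing, modulo $C_2$, of the symmetrizations of the vectors $x_{(-n)}y$ for
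large $n$. He proves this in turn for vectors of weight one, for the Virasoro
vector and for general vectors, and the second step rests on a determinant
evaluated by computer. Miyamoto later showed that $C_2$-cofiniteness passes from a
simple vertex operator algebra to its fixed points under a finite solvable group
(\cite{Miyamoto15}; see also the preprint \cite{Miyamoto18}). Recently Riesen
proved this for all finite groups, as a consequence of a description of the
associated variety of the orbifold (\cite{Riesen26}). Gu and Sun treated
permutation orbifolds of degree at most five by another method (\cite{GuSun26}).
These results on orbifolds all assume simplicity, so they do not cover, for
instance, the $C_2$-cofinite algebras $\mathcal{W}_{2,p}$ of
\cite{AdamovicMilas10}.

The work closest to ours is \cite{Riesen26}. Riesen clears the poles of a product
of vertex operators and shows that, modulo $C_2$, the result is polynomial under
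the joint translation of any set of fields whose product is invariant
(\cite[Lemma 3.3]{Riesen26}). He obtains more such translations by inserting
auxiliary fields. We use both ideas and, as he does, Li's filtration
(\cite{Li05}). For simple algebras of CFT type, Lemma \ref{four} below is a
special case of \cite[Proposition 4.1]{Riesen26}; here it is proved directly from
the axioms. For a group of order two, Riesen's argument inserts six auxiliary
fields, proves by localization that a certain module over a polynomial ring is
supported at the origin, and removes the auxiliary fields by means of simplicity.
It then proves that the orbifold is strongly finitely generated, and that the
comparison map between Zhu's Poisson algebras has nilpotent kernel. We insert two
fields and replace all of these steps by three elementary identities.

Let us describe them. Write $U=V\otimes V=U^+\oplus U^-$ for the decomposition
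into symmetric and antisymmetric tensors. For four vectors in $U^-$, the
four-point function with its poles cleared is a power series in $z_1,z_2,z_3$.
Modulo $C_2(U^+)$ it is killed by a power of each $\partial_i+\partial_j$
$(i\neq j)$, where $\partial_i=\partial/\partial z_i$. It is therefore a
polynomial, because
\begin{equation}\label{id1}
2\partial_1=(\partial_1+\partial_2)+(\partial_1+\partial_3)-(\partial_2+\partial_3).
\end{equation}
Next, the vector $\nu=\w\otimes\1-\1\otimes\w\in U^-$ satisfies
\begin{equation}\label{id2}
L_{-1}=\nu_{(1)}\nu_{(0)}-\nu_{(0)}\nu_{(1)}.
\end{equation}
Taking two of the four vectors to be $\nu$, we get
$a_{(-n)}L_{-1}d\in C_2(U^+)$ for $a,d\in U^-$ and large $n$. This is our
counterpart of Abe's vanishing statement. Finally, in the commutative differential
algebra attached to Li's filtration, the identity
\begin{equation}\label{id3}
2(\partial x)yz=\partial(xy)z+\partial(xz)y-\partial(yz)x
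\end{equation}
disposes of all longer monomials which contain a derivative. It follows that
$C_2(U^+)$ contains the symmetric part of one term of the filtration, and this has
finite codimension in $U^+$.

Section \ref{Sect2} fixes the notation and states the standard facts that we use.
Section \ref{Sect3} records two properties of $T^2(V)$. The main theorem is proved
in Section \ref{Sect4}, by way of a criterion for general involutions. In Section
\ref{Sect5} the criterion is applied to simple vertex operator algebras, and in
particular to lattice vertex operator algebras.

\section{Preliminaries}\label{Sect2}
Let $U=\bigoplus_{n\in\Z}U_n$ be a vertex operator algebra over $\C$ in the sense
of \cite{FLM}, so that $U_n=0$ for $n\ll0$. We write $\1$ for the vacuum, $\w$ for
the Virasoro vector, $Y(a,z)=\sum_{n\in\Z}a_{(n)}z^{-n-1}$ and $L_n=\w_{(n+1)}$.

Suppose that $k\geq0$ and $a_{(j)}b=0$ for all $j\geq k$. Then, for $w\in U$, we
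have locality and associativity in the following form:
\begin{gather}
(z_1-z_2)^k\,[Y(a,z_1),Y(b,z_2)]=0,\label{loc}\\
\Bigl((z_1-z_2)^kY(a,z_1)Y(b,z_2)w\Bigr)\Big|_{z_1=z_2+t}
=t^k\,Y(Y(a,t)b,z_2)w.\label{assoc}
\end{gather}
Powers of $z_2+t$ are expanded in nonnegative powers of $t$. The substitution is
defined because, by \eqref{loc}, the exponents of both $z_1$ and $z_2$ in the
bracket are bounded below. To get \eqref{assoc}, multiply the Jacobi identity in
the variables $t,z_1,z_2$ by $t^k$, use \eqref{loc} and take the residue in $z_1$.
The $L_{-1}$-derivative property gives
\begin{equation}\label{der}
(L_{-1}^na)_{(-1)}=n!\,a_{(-n-1)}\qquad(n\geq0).
\end{equation}

The span of the vectors $a_{(-2)}b$ $(a,b\in U)$ is denoted by $C_2(U)$, and $U$
is \emph{$C_2$-cofinite} if $R(U)=U/C_2(U)$ has finite dimension. The subspace
$C_2(U)$ is graded and is stable under every $a_{(-1)}$. It contains $L_{-1}U$ and
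all $a_{(-n)}b$ with $n\geq2$ (see \cite{Zhu96}, \cite[Lemma 3.2]{Li05}).

For $p\geq0$, let $E_p$ be the span of the vectors
\[
a^1_{(-1-k_1)}\cdots a^r_{(-1-k_r)}b\qquad
(r\geq1,\ a^i,b\in U,\ k_i\geq0,\ k_1+\cdots+k_r\geq p).
\]
This is Li's filtration. Its basic properties are as follows.

\begin{proposition}\label{Li}{\rm (\cite{Li05})}
\begin{enumerate}
\item[{\rm(1)}] We have $U=E_0\supset E_1\supset E_2\supset\cdots$ and
$E_1=C_2(U)$. For each $n$ there is $q$ such that
$E_q\subset\bigoplus_{j>n}U_j$.
\item[{\rm(2)}] Put $B_p=E_p/E_{p+1}$. The product $a_{(-1)}b$ makes
$B=\bigoplus_{p\geq0}B_p$ a graded commutative associative algebra, and $L_{-1}$
induces a derivation $\partial$ of $B$ of degree one.
\item[{\rm(3)}] The space $B_p$ is spanned by the monomials
$x_0(\partial^{k_1}x_1)\cdots(\partial^{k_r}x_r)$ with $r\geq0$,
$x_i\in B_0=R(U)$, $k_i\geq1$ and $k_1+\cdots+k_r=p$. In particular, every $B_p$
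has finite dimension if $U$ is $C_2$-cofinite.
\end{enumerate}
\end{proposition}
In \cite{Li05}, (1) is Corollary 3.6 and Proposition 3.9, (2) is Theorem 2.12, and
(3) is Lemma 2.9 read in $B$ by means of \eqref{der}. If $U$ has no negative
weights, as in Abe's setting, the last assertion of (1) is immediate, since then
$E_q\subset\bigoplus_{j\geq q}U_j$.

By an \emph{involution} of $U$ we mean an automorphism $\theta$ with $\theta^2=1$.
Its eigenspaces for the eigenvalues $\pm1$ are denoted by $U^\pm$, and their
elements are called \emph{even} and \emph{odd}. The even part $U^+$ is a vertex
operator algebra with Virasoro vector $\w$.

\section{Permutation orbifold models}\label{Sect3}
For a vertex operator algebra $V$, the tensor square $T^2(V)=V\otimes V$ is a
vertex operator algebra with $Y(a\otimes b,z)=Y(a,z)\otimes Y(b,z)$ and Virasoro
vector $\w\otimes\1+\1\otimes\w$ (see \cite{FHL}). The map
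$\sigma(a\otimes b)=b\otimes a$ is an involution of $T^2(V)$. Its even part is the
\emph{$2$-cyclic permutation orbifold model} $T^2(V)^{S_2}$. We need only two
facts about this situation.

\begin{lemma}\label{tensor}
{\rm(1)} If $V$ is $C_2$-cofinite, then so is $T^2(V)$.

{\rm(2)} The odd vector $\nu=\w\otimes\1-\1\otimes\w$ satisfies \eqref{id2} on
$T^2(V)$.
\end{lemma}
\begin{proof}
(1) We have $(a\otimes\1)_{(-2)}(b\otimes c)=a_{(-2)}b\otimes c$, and likewise in
the second factor. Hence $R(T^2(V))$ is a quotient of $R(V)\otimes R(V)$.

(2) We have $\nu_{(n+1)}=L_n\otimes1-1\otimes L_n$. Since $[L_0,L_{-1}]=L_{-1}$ on
$V$, this gives $[\nu_{(1)},\nu_{(0)}]=L_{-1}\otimes1+1\otimes L_{-1}$, which is
the operator $L_{-1}$ of $T^2(V)$.
\end{proof}

\section{$C_2$-cofiniteness of $T^2(V)^{S_2}$}\label{Sect4}
Our main theorem is the following. Its special case in which $V$ is simple and of
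CFT type is \cite[Theorem 4.1]{Abe13}.

\begin{theorem}\label{main}
For every $C_2$-cofinite vertex operator algebra $V$, the orbifold model
$T^2(V)^{S_2}$ is $C_2$-cofinite.
\end{theorem}

We deduce it from Lemma \ref{tensor} and the next criterion. For a vertex operator
algebra $U$ with an involution, let $K(U)$ be the span of all $b_{(m)}c_{(n)}d$
with $b,c,d\in U^-$ and $m,n\in\Z$.

\begin{theorem}\label{criterion}
Let $U$ be a $C_2$-cofinite vertex operator algebra with an involution $\theta$.
If $L_{-1}U^-\subset K(U)$, then $U^+$ is $C_2$-cofinite.
\end{theorem}

\subsection{Products of four odd vectors}\label{Sect4.1}
In this subsection $U$ is any vertex operator algebra with an involution.

\begin{lemma}\label{four}
Let $a^1,a^2,a^3,d\in U^-$. Then $a^1_{(l)}a^2_{(m)}a^3_{(n)}d\in C_2(U^+)$
whenever $l+m+n$ is sufficiently negative.
\end{lemma}
\begin{proof}
Choose an even integer $k\geq0$ such that $u_{(j)}v=0$ for all $j\geq k$ and all
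$u,v\in\{a^1,a^2,a^3,d\}$. Put
\[
f=(z_1z_2z_3)^k\prod_{i<j}(z_i-z_j)^k,\qquad
F=Y(a^1,z_1)Y(a^2,z_2)Y(a^3,z_3)d,\qquad P=fF.
\]
The polynomial $f$ is symmetric and homogeneous of degree $6k$. The coefficients
of $F$ and $P$ are even, and a bar will denote their reduction modulo $C_2(U^+)$.

By \eqref{loc}, the three vertex operators in $P$ may be written in any order.
Placing $Y(a^i,z_i)$ next to $d$ shows that no negative power of $z_i$ occurs in
$P$. Thus $P\in U^+[[z_1,z_2,z_3]]$. Applying \eqref{assoc} to each coefficient
$w$ of $Y(a^3,z_3)d$, we get
\[
P(z_2+t,z_2,z_3)=f(z_2+t,z_2,z_3)\;Y\bigl(Y(a^1,t)a^2,z_2\bigr)\,Y(a^3,z_3)d.
\]
The coefficients of $Y(a^1,t)a^2$ and of $Y(a^3,z_3)d$ are even. For even $u,v$,
the series $Y(u,z_2)v$ has no positive powers of $z_2$ modulo $C_2(U^+)$. Since
$f(z_2+t,z_2,z_3)$ has degree $4k$ in $z_2$, the series
$\overline{P}(z_2+t,z_2,z_3)$ has degree at most $4k$ in $z_2$. By the chain rule,
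this is the case $(i,j)=(1,2)$ of
\begin{equation}\label{pde}
(\partial_i+\partial_j)^{4k+1}\,\overline{P}=0\qquad(1\leq i<j\leq3).
\end{equation}
The other two cases follow by reordering the vertex operators.

By \eqref{id1} and its permutations, a monomial of degree greater than $12k$ in
$\partial_1,\partial_2,\partial_3$ is a linear combination of monomials of the
same degree in the three operators $\partial_i+\partial_j$. Each of the latter
contains one of these operators at least $4k+1$ times, and so kills $\overline{P}$
by \eqref{pde}. Hence the power series $\overline{P}$ is a polynomial of degree at
most $12k$.

Let $\overline{F}_s$ be the part of $\overline{F}$ of total degree $s$ in
$z_1,z_2,z_3$. Then $f\overline{F}_s$ is the part of $\overline{P}$ of degree
$s+6k$, so it vanishes for $s>6k$. Now $\overline{F}_s$ lies in
$R(U^+)((z_1))((z_2))((z_3))$, which is a vector space over the field
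$\C((z_1))((z_2))((z_3))$, and $f$ is a nonzero element of this field. Therefore
$\overline{F}_s=0$ for $s>6k$. This proves the lemma for $l+m+n<-6k-3$.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}\label{Sect4.2}
Assume the hypotheses of Theorem \ref{criterion}, and use the notation of
Proposition \ref{Li}. The involution preserves each $E_p$, so it induces an
automorphism of $B$ commuting with $\partial$. We write $B^\pm$ and $B_p^\pm$ for
the eigenspaces and put $E_p^+=E_p\cap U^+$. Then $B_p^+=E_p^+/E_{p+1}^+$.

Let $I_p\subset B_p^+$ be the image of $E_p\cap C_2(U^+)$, and set
$I=\bigoplus_{p\geq0}I_p$. The space $C_2(U^+)$ is stable under $u_{(-1)}$ for
$u\in U^+$ and contains $L_{-1}U^+$. Hence $I$ is an ideal of $B^+$ which contains
$\partial B^+$.

\begin{lemma}\label{graded}
There is an integer $N\geq0$ such that $B_p^+=I_p$ for all $p>N$.
\end{lemma}
\begin{proof}
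Let $a,d\in U^-$, with classes $x,y\in B_0^-$. Since $L_{-1}d\in K(U)$, Lemma
\ref{four} shows that $a_{(-n-1)}L_{-1}d\in C_2(U^+)$ for all large $n$. By
\eqref{der}, the class of $n!\,a_{(-n-1)}L_{-1}d$ in $B_{n+1}$ is
$(\partial^nx)(\partial y)$. As $B_0^-$ has finite dimension, there is one
$N\geq0$ such that
\begin{equation}\label{quad}
(\partial^nx)(\partial y)\in I\qquad\text{for all }x,y\in B_0^-\text{ and }n\geq N.
\end{equation}

Let $p>N$. By Proposition \ref{Li} (3), $B_p^+$ is spanned by monomials
\[
X=(\partial^{k_1}x_1)\cdots(\partial^{k_r}x_r)\qquad
(x_i\in B_0^+\cup B_0^-,\ k_i\geq0,\ k_1+\cdots+k_r=p)
\]
with an even number of odd factors. We show that $X\in I$. If $k_i>0$ for some
even $x_i$, then $X\in B^+\,\partial B^+\subset I$. Otherwise the even factors
carry no derivative, and we may discard them because $I$ is an ideal. So assume
that every $x_i$ is odd. Then $r$ is even, and some $k_i$ is positive.

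If $r\geq4$, then $X=(\partial x)yzw$ with $x,y,z,w\in B^-$, where $w$ is a
product of $r-3$ factors. The Leibniz rule, in the form \eqref{id3}, gives
\[
2X=\partial(xy)\cdot zw+\partial(xz)\cdot yw-\partial(yz)\cdot xw
\in B^+\,\partial B^+\subset I.
\]

If $r=2$, we use that $(\partial x)y\equiv-x(\partial y)$ modulo $\partial B^+$
for $x,y\in B^-$. Repeating this gives
$X\equiv\pm(\partial^{p-1}x_1)(\partial x_2)$ modulo $\partial B^+$, and so
$X\in I$ by \eqref{quad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Lemma \ref{graded} says that $E_p^+\subset C_2(U^+)+E_{p+1}^+$ for all $p>N$.
Hence $E_{N+1}^+\subset C_2(U^+)+E_q^+$ for every $q$. Given $u\in E_{N+1}^+$,
Proposition \ref{Li} (1) lets us choose $q$ so that all weights occurring in $E_q$
exceed those occurring in $u$. Since $C_2(U^+)$ is graded, it follows that
$u\in C_2(U^+)$. Thus $E_{N+1}^+\subset C_2(U^+)$, and by Proposition \ref{Li} (3)
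\[
\dim R(U^+)\leq\dim U^+/E_{N+1}^+=\sum_{p=0}^{N}\dim B_p^+<\infty.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}\label{Sect4.3}
\begin{proof}[Proof of Theorem \ref{main}]
Take $U=T^2(V)$ and $\theta=\sigma$. By Lemma \ref{tensor}, $U$ is $C_2$-cofinite,
and $L_{-1}d=\nu_{(1)}\nu_{(0)}d-\nu_{(0)}\nu_{(1)}d\in K(U)$ for every
$d\in U^-$. Theorem \ref{criterion} now shows that $U^+=T^2(V)^{S_2}$ is
$C_2$-cofinite.
\end{proof}

\section{$C_2$-cofiniteness of $\Z_2$-orbifold models of lattice vertex operator
algebras}\label{Sect5}
Let $L$ be a positive definite even lattice, and let $V_L^+$ be the even part of
the lattice vertex operator algebra $V_L$ under the involution lifting $-1$
(\cite{FLM}). The $C_2$-cofiniteness of $V_L^+$ is due to Yamskulna in rank one
(\cite{Yamskulna04}) and to Abe, Buhl and Dong in general (\cite{ABD}). In
\cite{Abe13} the rank one case is derived again from the theorem on permutation
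orbifolds. Theorem \ref{criterion} gives all ranks at once, because it yields a
short proof of the order two case of Miyamoto's theorem (\cite{Miyamoto15}).

\begin{proposition}\label{simple}
If $U$ is a $C_2$-cofinite simple vertex operator algebra with an involution, then
$U^+$ is $C_2$-cofinite.
\end{proposition}
\begin{proof}
We may assume that $U^-\neq0$. Let $J\subset U^+$ be the span of all $c_{(n)}d$
with $c,d\in U^-$ and $n\in\Z$. The modes of odd vectors map $J$ into $U^-$ and
$U^-$ into $J$. The modes of an even vector $u$ preserve $U^-$, and they preserve
$J$ because
\[
u_{(m)}c_{(n)}d=c_{(n)}u_{(m)}d+\sum_{i\geq0}\binom{m}{i}(u_{(i)}c)_{(m+n-i)}d.
\]
So $J\oplus U^-$ is a nonzero ideal of $U$, and hence $\1\in J$. Every $b\in U^-$
then satisfies $b=b_{(-1)}\1\in K(U)$. Thus $L_{-1}U^-\subset U^-\subset K(U)$,
and Theorem \ref{criterion} applies.
\end{proof}

\begin{corollary}
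For every positive definite even lattice $L$, the vertex operator algebra $V_L^+$
is $C_2$-cofinite.
\end{corollary}
\begin{proof}
Apply Proposition \ref{simple} to $V_L$, which is simple (\cite{Dong93}) and
$C_2$-cofinite (\cite{DLM00}).
\end{proof}

\end{document}
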